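# Navigating through obstacles: faster algorithms and the approximation threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

How hard is it to join two points in the plane by a curve that meets at most $k$ of a given set of connected obstacles? Eiben and Kanj showed that the graph version of this problem is fixed-parameter tractable when parameterized by $k$ together with the treewidth. The best running time known since is $O^*(2.3146^k)$, and the best approximation ratio known is an unspecified constant.

We give a deterministic $O^*(1.5214^k)$ algorithm, with no restriction on the treewidth. We also determine when subexponential time is possible: the problem has a randomized $O^*(2^{\varepsilon k})$ algorithm for every $\varepsilon>0$ if and only if 3-SAT has randomized subexponential algorithms. Finally, we give a polynomial-time $(2+\varepsilon)$-approximation, even with weights. This matches the lower bound inherited from Vertex Cover.

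## 1 Introduction

In Connected Obstacle Removal we must remove as few connected obstacles as possible so that two points in the plane can be joined by a free curve. Passing to the dual of the arrangement gives the following problem [1].

> **Colored Path-Con**
> **Given:** A planar graph $G$; a color set $C$; a map $\chi:V(G)\to 2^C$ such that the vertices carrying any one color induce a connected subgraph; vertices $s,t$; and $k\in\mathbb N$.
> **Question:** Is there an $s$-$t$ path whose vertices carry at most $k$ colors in total?

In the weighted version, colors have positive integer weights, and we minimize the total weight of the colors on the path.

### 1.1 Related Work

Eiben and Kanj [1] solved Colored Path-Con in time $O^*(f(k)^{6\omega^2})$, where $\omega$ is the treewidth and $f(k)=2^{O(k^2\log k)}$. Eiben and Lokshtanov [2] removed the dependence on $\omega$ and obtained $O^*(k^{O(k^3)})$. Kumar, Lokshtanov, Saurabh, Suri and Xue [4] reduced the problem to Odd Cycle Transversal. With the algorithm of [5], this gives $O^*(2.3146^k)$, the best bound we know of.

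Kumar, Lokshtanov, Saurabh and Suri [3] gave the first constant-factor approximation. Their constant is not explicit, and they asked for the right one.

Subexponential algorithms are impossible under the Exponential Time Hypothesis (ETH) [1]. A recent preprint [6] announces that ETH is false, and Kundu et al. [7] turn subexponential SAT algorithms into subexponential parameterized algorithms for problems such as Vertex Cover. We are not aware of such a result for Colored Path-Con or Odd Cycle Transversal. None of our proofs uses [6] or [7].

### 1.2 Our Results and Techniques

We prove the following.

**(i)** Colored Path-Con has a randomized $O^*(2^{\varepsilon k})$ algorithm for every $\varepsilon>0$ if and only if 3-SAT on $N$ variables has a randomized $O^*(2^{\varepsilon N})$ algorithm for every $\varepsilon>0$ (Theorem 5.1).

Thus the ETH lower bound of [1] is the only obstruction to subexponential time. If the announcement in [6] is correct, the base of the exponential can be taken arbitrarily close to 1. The main step is a theorem on arbitrary undirected graphs: after a subexponential amount of guessing, a minimum separator can be confined to a set of linear size (Theorem 4.1).

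**(ii)** Unconditionally, Colored Path-Con has a deterministic $O^*(1.5214^k)$ algorithm (Theorem 5.2).

The algorithm of [4] runs in time $O^*(2.3146^{k-\mathrm{lp}})$ for a relaxation whose initial value $\mathrm{lp}$ is zero. Planarity lets us raise this value to about $k/2$ at subexponential cost.

**(iii)** For every fixed $\varepsilon>0$, weighted Colored Path-Con has a polynomial-time $(2+\varepsilon)$-approximation (Theorem 6.1). The constant 2 is optimal (Corollary 3.2).

Several ingredients come from earlier work:

- The signed graph of Section 2 is that of [4], built in the dual graph as in [3].
- Section 4.1 uses the pushing of separators [8], the essential vertices of Kratsch and Wahlström [9], and fingerprints in the style of [10, 11].
- The relaxation in Section 4.2 is that of [5], and its lattice operations are those of [12].
- Section 6 uses the round-or-cut method [13].

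We leave open whether (i) can be derandomized and whether the ratio 2 is attained exactly. We do not treat the variant in [1] that also bounds the length of the path.

## 2 Preliminaries

The notation $O^*$ hides polynomial factors, and randomized algorithms have bounded error. We write $N(Z)$ and $N[Z]$ for open and closed neighborhoods, and $S+v$ for $S\cup\{v\}$. A set *touches* $W$ if it meets $N[W]$.

**Signed graphs.** A *signed graph* is a multigraph whose edges have signs $\pm1$. The sign of a walk is the product of its edge signs, and a cycle is *odd* if its sign is $-1$. A vertex labeling $\sigma$ with values $\pm1$ is *valid* if every edge $uv$ has sign $\sigma(u)\sigma(v)$. A valid labeling exists if and only if there is no odd cycle; the graph is then *balanced*. A *transversal* is a vertex set that meets every odd cycle.

**Vertex Cover.** The linear relaxation of weighted Vertex Cover has a half-integral optimum, computable in polynomial time [14]. Let $\mathrm{vc}^*$ be its value. In the unweighted case, a cover of size at most $p$, if one exists, can be found in time $O^*(\gamma^{p-\mathrm{vc}^*})$, where $\gamma=2.3146$ [5].

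**Colored Path-Con.** We may assume that $G$ is connected and plane, that $s\ne t$, and that every color appears. Colors lying on every $s$-$t$ path can be found in polynomial time, paid for, and erased. We assume that there are none.

**Lemma 2.1.** *In polynomial time one can construct a loopless signed graph $\Gamma$ on $C$ and functions $d_s,d_t:C\to\mathbb N$ with the following properties.*

*(a) A set $X\subseteq C$ contains all colors of some $s$-$t$ path if and only if it is a transversal of $\Gamma$.*

*(b) Let $W$ be a path and $O$ an odd cycle of $\Gamma$. If $\min_W d_s\le\min_O d_s$ and $\min_W d_t\le\min_O d_t$, then $O$ touches $W$.*

*Proof.* Fix an $s$-$t$ path. Give an edge of the dual graph $G^*$ the sign $-1$ exactly when its primal edge lies on this path. The cycles of $G^*$ correspond to the minimal edge cuts of $G$, and the odd ones to those separating $s$ from $t$.

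Let $G^*_c$ consist of the duals of the edges having an end that carries $c$. It is connected: the duals of the edges at one vertex form a closed walk, and $c$ is connected. Put $G^*_Y=\bigcup_{c\in Y}G^*_c$. Some $s$-$t$ path avoids all colors of $Y$ if and only if $G^*_Y$ is balanced. In particular, each $G^*_c$ has a valid labeling $p_c$.

Whenever $G^*_c$ and $G^*_{c'}$ share a vertex $f$, join $c$ and $c'$ in $\Gamma$ by an edge of sign $p_c(f)p_{c'}(f)$. A valid labeling of $G^*_Y$ equals $\sigma(c)p_c$ on each $G^*_c$, for some sign $\sigma(c)$. These pieces agree on their overlaps exactly when $\sigma$ is valid on $\Gamma[Y]$. This proves (a).

Choose faces $f_s$ and $f_t$ of $G$ incident to $s$ and $t$. Let $d_s(c)$ and $d_t(c)$ be their distances in $G^*$ from $G^*_c$. Walk from $f_s$ to $G^*_W$ along a shortest path, continue inside the connected graph $G^*_W$, and finish along a shortest path to $f_t$.

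The graph $G^*_O$ contains an odd cycle, which is a Jordan curve separating $s$ from $t$. Our walk therefore meets it in a vertex. By the hypothesis, vertices of the two shortest paths outside $G^*_W$ do not lie in $G^*_O$. Hence $G^*_O$ meets $G^*_W$, which proves (b). ∎

## 3 Hardness Results

We recall the lower bounds that our results match.

**Proposition 3.1** ([1], proofs of Theorem 3.1 and Corollary 3.2). *From any graph one can construct in polynomial time an instance of Colored Path-Con whose optimum is the vertex cover number of that graph.*

**Corollary 3.2.**

*(a) If Colored Path-Con has a randomized $O^*(2^{\varepsilon k})$ algorithm for every $\varepsilon>0$, then 3-SAT has a randomized $O^*(2^{\varepsilon N})$ algorithm for every $\varepsilon>0$.*

*(b) Under the Unique Games Conjecture, approximating Colored Path-Con within a constant factor below 2 is NP-hard.*

*Proof.* For (a), the sparsification lemma [11] reduces 3-SAT to $2^{\varepsilon N}$ instances of Vertex Cover with $O_\varepsilon(N)$ vertices each. Part (b), noted in [3], follows from the same statement for Vertex Cover [15]. ∎

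The recent preprint [16] proves this hardness of Vertex Cover without the conjecture, which makes (b) unconditional.

## 4 Structural Results

### 4.1 Confining a minimum separator

Let $H$ be an undirected graph with a set $T$ of terminals. A *demand* is a pair $(T_A,T_B)$ with $T_A\cup T_B=T$. A *separation* for this demand is a partition $(A,X,B)$ of $V(H)$ such that no edge joins $A$ to $B$ and $A\cap T_B=B\cap T_A=\emptyset$. It is *optimal* if $|X|$ is minimum.

**Theorem 4.1.** *For every $\varepsilon>0$ there are a constant $c$ and a randomized algorithm with the following behavior. Given $H$, $T$ and $h\ge|T|$, it lists in time $O^*(2^{\varepsilon h})$ sets of size at most $ch$. For every demand whose optimum is at most $h$, with probability at least $2^{-\varepsilon h}$ some listed set contains the set $X$ of an optimal separation.*

Fix such a demand; the algorithm does not know it. Fix also an integer $D\ge4$, and put $Q=D4^D$.

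The algorithm maintains a *state*, consisting of sets $A_0,B_0\subseteq M\subseteq V(H)\setminus T$, all initially empty. Vertices in $M$ are *marked*. An optimal separation is *good* if $A_0\subseteq A$, $B_0\subseteq B$ and $X\cap M=\emptyset$. The state is *sound* if a good separation exists.

Call $Z$ *admissible* if $A_0\subseteq Z$, $Z\cap(T\cup B_0)=\emptyset$ and $N(Z)\cap M=\emptyset$. Define
$$r_A(S)=\min\{|N(Z)| : Z\supseteq S\text{ admissible}\},\qquad e_A(S)=r_A(S)-r_A(\emptyset),$$
where the minimum of the empty set is $\infty$. Define $r_B$ and $e_B$ symmetrically.

These values are computed by minimum cuts. Admissible sets are closed under union and intersection, so $r_A$ is monotone and submodular. In a sound state $r_A(\emptyset)\le2h$, as witnessed by $Z=A\setminus T$. The same holds for $r_B$.

**Lemma 4.2.** *Let $(A,X,B)$ be good.*

*(a) If $Z$ is admissible, then so is $A\cap Z$, and $|N(A\cap Z)\cup(X\cap Z)|\le|N(Z)|$.*

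*(b) If $S\subseteq A\setminus T$ and $r_A(S+v)=r_A(S)$, then some good separation has a first part containing $A+v$.*

*The symmetric statements hold for $B$.*

*Proof.* Put
$$A'=A\cup Z,\qquad X'=(X\setminus Z)\cup(N(Z)\cap B),\qquad B'=B\setminus N[Z].$$
This is a separation with $A_0\subseteq A'$, $B_0\subseteq B'$ and $X'\cap M=\emptyset$.

The set $Y=(X\cap Z)\cup(N(Z)\setminus B)$ is unmarked and contains $N(A\cap Z)$. Moreover,
$$|X'|+|Y|=|X|+|N(Z)|.$$
Since $|X'|\ge|X|$, we obtain (a).

For (b), let $Z$ attain $r_A(S+v)$. The admissible set $A\cap Z$ contains $S$, so $|Y|\ge r_A(S)=|N(Z)|$. Hence $|X'|\le|X|$. ∎

By Menger's theorem, there are $r_A(\emptyset)$ paths from $A_0$ to $T\cup B_0$, no two of which share an unmarked vertex. Fix such paths, each meeting $T\cup B_0$ only at its end, and call them *strands*.

Let $\Pi$ consist of the unmarked nonterminal vertices $v$ on strands for which the part $S$ of the strand before $v$ satisfies
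$$e_A(S)<D\quad\text{and}\quad r_A(S+v)>r_A(S).$$
Each strand contributes at most $D$ vertices, so $|\Pi|\le D\,r_A(\emptyset)$.

A *piece* is a connected vertex set of $H-T-\Pi$ with exactly $Q$ unmarked vertices.

**Lemma 4.3.** *Let $K$ be a piece such that $e_A(K)=0$, or $e_B(K)=0$, or both values are less than $D$. In polynomial time one can find an unmarked vertex of $K$ whose marking preserves soundness.*

*Proof.* If one of the two values is zero, any unmarked vertex of $K$ will do, by Lemma 4.2(b) with $S=\emptyset$. So assume that both are less than $D$, and let $K'=K\setminus M$.

Call $v\in K'$ *suspect* if there are $A_v,B_v\subseteq K'\setminus\{v\}$ with
$$|K'\setminus(A_v\cup B_v)|<D,\qquad r_A(A_v+v)>r_A(A_v),\qquad r_B(B_v+v)>r_B(B_v).$$
As $|K'|$ is constant, this can be tested in polynomial time. It suffices to prove two claims.

*Claim 1. A vertex $v\in K'$ that lies in $X$ for every good separation is suspect.*

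Choose a good separation with $A$ maximal, and set $A_v=A\cap K'$ and $B_v=B\cap K'$. The two strict inequalities follow from Lemma 4.2(b). It remains to show that $|X\cap K|<D$.

Let $Z$ attain $r_A(K)$. By Lemma 4.2(a), the set $N(A\cap Z)\cup(X\cap Z)$ has fewer than $r_A(\emptyset)+D$ vertices. It contains $X\cap K$. It also contains the first vertex outside $A\cap Z$ of each strand, and these $r_A(\emptyset)$ vertices are distinct.

Suppose that such a first vertex $u$ lies in $X\cap K$. The preceding part $S$ of its strand lies in $A\cap Z$, so $e_A(S)<D$. By Lemma 4.2(b) and the maximality of $A$, we have $r_A(S+u)>r_A(S)$. Thus $u\in\Pi$, contradicting $u\in K$. Hence $|X\cap K|<D$.

*Claim 2. Some vertex of $K'$ is not suspect.*

Suppose otherwise, and put $P_0=K'$. Choose $v_i\in P_{i-1}$, and let $P_i$ be the larger of $P_{i-1}\cap A_{v_i}$ and $P_{i-1}\cap B_{v_i}$. Then $|P_i|+D\ge(Q+D)/2^i$, so we can choose $v_1,\dots,v_{2D-1}$.

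At least $D$ of these steps select the same side, say $A$. This gives vertices $u_1,\dots,u_D$ with $u_j\in A_{u_i}$ whenever $j>i$. By submodularity,
$$r_A(\{u_i,\dots,u_D\})>r_A(\{u_{i+1},\dots,u_D\})$$
for every $i$. Therefore $e_A(K)\ge D$, a contradiction. ∎

The second ingredient deals with many small components attached to a set of linear size.

**Lemma 4.4.** *Let $\mathcal L$ be a family of subsets of a set $Z$, with repetitions allowed. Let $p\ge|Z|$ and $E\ge2$ be integers. In time $O^*(2^{O(p\log E/E)})$ one can list subfamilies of size $O(E^3p)$ with the following property. If $A,B\subseteq Z$ are disjoint and at most $p$ members meet both, then some listed subfamily contains all these members.*

*Proof.* Call a member *active* if it meets both $A$ and $B$. We make three guesses, each having $2^{O(p\log E/E)}$ possibilities.

First guess $A'\subseteq Z$ with $|A'|\le p/E$. We assign members to owners. A vertex may own at most $E$ members, and is *full* when it owns $E$.

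Process the vertices $v\in Z$ in a fixed order. Tentatively give each unowned member containing $v$, in turn, to one of its non-full vertices, if it has one. Let $O_v$ be the set of members so assigned, and $F_v$ the set of vertices that thereby become full. Keep these assignments if $v\in A'$, and undo them otherwise.

The correct guess puts $v$ in $A'$ exactly when $v\in A$ and $|O_v|\ge E^2$. At most $Ep$ members are ever owned, so this $A'$ has size at most $p/E$.

Every owned member meets $A$. Hence at most $p/E$ vertices of $B$ are full at the end. Guess the set $B'$ of these vertices.

Start the subfamily with all owned members and all sets $O_v$ of size less than $E^2$. Define the following *bundles*:

- for each $v$, the members that contain $v$ and meet $B'$;
- for each $v$ with $|O_v|<E^2$ and each $u\in F_v$, the members containing both $v$ and $u$.

Since $|F_v|\le|O_v|$, there are at most $(E^2+1)p$ bundles.

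Consider an active member not yet included, with vertices $v\in A$ and $u\in B$. It is unowned and is not in $O_v$, so $u$ was full after the tentative assignments at $v$. Thus either $u\in B'$, or $|O_v|<E^2$ and $u\in F_v$. In both cases the member lies in a bundle that consists entirely of active members.

Among such entirely active bundles, repeatedly choose one with more than $E$ members outside the union of those already chosen. At most $p/E$ bundles are chosen, and their union has size at most $p$. Guess them, rejecting guesses with a larger union. Add their union to the subfamily, together with every bundle having at most $E$ members outside it. The result has size $O(E^3p)$ and contains every active member. ∎

*Proof of Theorem 4.1.* Repeat the following steps, giving up if $r_A(\emptyset)$ or $r_B(\emptyset)$ exceeds $2h$.

1. Compute $\Pi$, and greedily compute a maximal family of pieces with pairwise disjoint unmarked parts. If it has fewer than $Dh$ pieces, stop.
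2. If Lemma 4.3 applies to one of these pieces, mark the vertex it provides.
3. Otherwise, choose one of the pieces $K$ uniformly at random. Both $e_A(K)$ and $e_B(K)$ are positive, and one is at least $D$, say $e_A(K)$. Add $K$ to $A_0$ with probability $1/D$, and to $B_0$ otherwise. Mark all of $K$.

Each iteration marks a new vertex, so this takes polynomial time. The potential $\Phi=r_A(\emptyset)+r_B(\emptyset)$ never decreases, and it is at most $4h$ in a sound state.

Put $\eta=3(\ln D)/D$. We claim that from a sound state the process stops in a sound state with probability at least $e^{-\eta(4h-\Phi)}$. We use induction on the number of unmarked vertices; only step 3 needs checking.

Fix a good separation. Its set $X$ meets at most $h$ of the pieces. So with probability at least $1-1/D$, the chosen piece lies in $A$ or in $B$. The correct side is then selected either with probability $1/D$, raising $\Phi$ by at least $D$, or with probability $1-1/D$, raising $\Phi$ by at least 1. The claim follows from
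$$(1-1/D)\min\{e^{\eta D}/D,\ (1-1/D)e^\eta\}\ge1.$$
Choose $D$ so that $e^{-4\eta}\ge2^{-\varepsilon}$.

On stopping, let $Z$ consist of $T$, $\Pi$, and the unmarked vertices of the pieces in the family. Then $|Z|\le p:=(1+2D+DQ)h$. By maximality, each component of $H-Z$ has fewer than $Q$ unmarked vertices.

Suppose that the state is sound, and let $(A,X,B)$ be good. A component of $H-Z$ with neighbors in both $A$ and $B$ must meet $X$, so there are at most $h$ such components. Any other component misses $X$, since otherwise moving it entirely to one side would give a smaller separation.

Apply Lemma 4.4 to the neighborhoods of the components, with $E$ large enough that it takes time $O^*(2^{\varepsilon h})$. For each listed subfamily, output $Z$ together with the unmarked vertices of the corresponding components. ∎

### 4.2 A relaxation with pinned colors

We return to the graph $\Gamma$ of Lemma 2.1, with weights $w$. A *pinned instance* $I=(Y,\pi)$ consists of a set $Y\subseteq C$ and a valid labeling $\pi$ of some of its colors, called *pinned*. A *solution* is a set $X$ of unpinned colors such that $\pi$ extends to a valid labeling of $\Gamma[Y\setminus X]$. Let $\mathrm{opt}(I)$ be the minimum weight of a solution.

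The *conflict graph* has vertex set $Y\times\{\pm1\}$. It joins $(c,1)$ to $(c,-1)$. It also joins $(c,\sigma)$ to $(c',\sigma')$ whenever $\Gamma$ has an edge $cc'$ of sign $-\sigma\sigma'$.

A *relaxed solution* assigns values $z(u)\in\{-1,0,1\}$ to the vertices of the conflict graph, with $z(u)+z(u')\le0$ on each edge and $z(c,\pi(c))=1$ for pinned $c$. Its cost is
$$-\tfrac12\sum_{c\in Y}w(c)\bigl(z(c,1)+z(c,-1)\bigr).$$
Every color contributes a nonnegative amount. Let $\mathrm{lp}(I)$ be the minimum cost.

The substitution $(1-z)/2$ turns relaxed solutions into the half-integral vertex covers that vanish on the vertices $(c,\pi(c))$. It adds $w(Y)$ to the cost, and integral covers correspond to solutions. After removing these vertices and taking their neighbors into the cover, we can apply the results quoted in Section 2. Thus $\mathrm{lp}(I)\le\mathrm{opt}(I)$, and $\mathrm{lp}(I)$ is computable in polynomial time. With unit weights, a solution of size at most $k$ can be sought in time $O^*(\gamma^{k-\mathrm{lp}(I)})$.

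Adding pins cannot decrease $\mathrm{lp}$. Restricting or extending a relaxed solution shows that, for any set $S$ of unpinned colors,
$$\mathrm{lp}(I-S)\le\mathrm{lp}(I)\le\mathrm{lp}(I-S)+w(S).\tag{1}$$

To *pin a path*, give its first color one of the two labels and propagate along its edges. Inconsistent pins give an infeasible instance, with $\mathrm{lp}=\mathrm{opt}=\infty$. For a family $J$ of paths, let $\Delta(J)$ be the smallest increase in $\mathrm{lp}(I)$ over all ways of pinning all of them.

**Lemma 4.5.** *Let $J_1,\dots,J_r$ be families of paths in $\Gamma[Y]$, each of constant size and with finite $\Delta(J_i)$. In polynomial time one can find $X\subseteq Y$ with*
$$w(X)\le2\,\mathrm{lp}(I)+4\sum_i\Delta(J_i)$$
*that meets every odd cycle of $\Gamma[Y]$ touching one of the paths. If $X'$ meets all other odd cycles of $\Gamma[Y]$, then $\mathrm{opt}(I)\le w(X)+w(X')$.*

*Proof.* For relaxed solutions $z,z'$, define coordinatewise $z\sqcup z'=\operatorname{sign}(z+z')$. Let $z\sqcap z'$ be $(z+z')/2$ rounded toward zero. Both operations apply an odd nondecreasing function to $z+z'$, so both produce relaxed solutions. The two results sum to $z+z'$. Hence
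$$\mathrm{cost}(z\sqcup z')\le\mathrm{cost}(z)+\mathrm{cost}(z')-\mathrm{lp}(I).$$
The vector $(z\sqcup z')\sqcup z'$ agrees with $z'$ where $z'\neq0$, and with $z$ elsewhere.

Call a color *covered* if one of its two coordinates is nonzero. A relaxed solution $z_i$ attaining $\Delta(J_i)$ covers all colors on or adjacent to the paths of $J_i$. Start with an optimal $z$, and replace it by $(z\sqcup z_i)\sqcup z_i$ for each $i$. The final $z$ covers all these colors and costs at most $\mathrm{lp}(I)+2\sum_i\Delta(J_i)$.

Let $X=\{c:z(c,1)+z(c,-1)<0\}$. It contains no pinned color, and $w(X)\le2\,\mathrm{cost}(z)$. A covered color $c\notin X$ has a label $\sigma$ with $z(c,\sigma)=1$. The conflict constraints force each of its neighbors outside $X$ to have the matching label.

Thus every component of $\Gamma[Y\setminus X]$ containing a covered color is entirely covered and is validly labeled, consistently with $\pi$. This proves the first assertion. For the second, $X$ together with the uncovered colors of $X'$ is a solution. ∎

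### 4.3 A separator or many crossing paths

Let $\tau(Y)$ be the minimum size of a transversal of $\Gamma[Y]$.

**Lemma 4.6.** *Given $Y\subseteq C$ and positive integers $q,q'$, one can find one of the following in time $O^*(\gamma^{q'})$:*

*(a) a partition $Y=Y_1\cup S\cup Y_2$ with $|S|<q$, with no edge between $Y_1$ and $Y_2$, and with $\tau(Y_1),\tau(Y_2)>q'$;*

*(b) a set $X'$ with $|X'|\le2(q+q')$, and $q$ disjoint, possibly empty, paths in $\Gamma[Y]$, each touched by every odd cycle of $\Gamma[Y\setminus X']$.*

*Proof.* Put $S_i=\{c\in Y:d_s(c)<i\}$ and $T_j=\{c\in Y:d_t(c)<j\}$. We maintain indices $i,j$ and sets $X_s,X_t$, each of size at most $q+q'$. The set $X_s$ meets every odd cycle of $\Gamma[Y]$ that meets $S_i$, and $X_t$ does the same for $T_j$. Initially $i=j=0$ and both sets are empty.

If $S_i=Y$ or $T_j=Y$, return (b) with $X'=X_s\cup X_t$ and empty paths. If there are $q$ disjoint paths from $S_{i+1}$ to $T_{j+1}$, return them with the same $X'$. This is correct by Lemma 2.1(b).

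Otherwise, Menger's theorem gives a set $S$ with $|S|<q$ separating $S_{i+1}$ from $T_{j+1}$. Let $Y_1$ be the union of the components of $\Gamma[Y\setminus S]$ that meet $S_{i+1}$, and put $Y_2=Y\setminus(S\cup Y_1)$.

If $\tau(Y_1)\le q'$, replace $X_s$ by the union of $S$ and a minimum transversal of $\Gamma[Y_1]$, and increase $i$. Failing that, if $\tau(Y_2)\le q'$, update $X_t$ and $j$ in the same way. If both tests fail, return (a). There are polynomially many iterations, each taking time $O^*(\gamma^{q'})$. ∎

## 5 The Algorithms

### 5.1 Subexponential time

**Theorem 5.1.** *The following are equivalent.*

*(a) For every $\varepsilon>0$, 3-SAT on $N$ variables has a randomized $O^*(2^{\varepsilon N})$ algorithm.*

*(b) For every $\varepsilon>0$, Colored Path-Con has a randomized $O^*(2^{\varepsilon k})$ algorithm.*

*Proof.* Corollary 3.2(a) gives one direction. Assume (a). By Lemma 2.1(a), it suffices to find a transversal of size at most $k$ in an arbitrary loopless signed graph $\Gamma$.

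We use iterative compression [17]: add the vertices one at a time while maintaining such a transversal. In each step we therefore have a transversal $X_0$ with $|X_0|\le k+1$. Let $p$ be a valid labeling of $\Gamma-X_0$.

*Confining a solution.* Form an unsigned graph $H$ from $\Gamma-X_0$ by adding terminals $(x,1)$ and $(x,-1)$ for each $x\in X_0$. For every edge $xu$ of sign $e$, with $x\in X_0$ and $u\notin X_0$, join $u$ to $(x,e\,p(u))$.

Suppose that $X^*$ is a transversal of size at most $k$, and let $\sigma$ be a valid labeling of $\Gamma-X^*$. Define a demand as follows. For $x\in X_0\cap X^*$, put both terminals in $T_A\cap T_B$. For any other $x\in X_0$, put $(x,a)$ in $T_A$ if $a\sigma(x)=1$, and in $T_B$ otherwise.

Placing each nonterminal $u\notin X^*$ on the side $\sigma(u)p(u)$ gives a separation whose middle part has size $|X^*|+|X^*\cap X_0|\le2k$.

Conversely, let $(A,X,B)$ be any optimal separation for this demand. Replace each terminal in $X$ by its vertex of $X_0$. The resulting set has size at most $|X^*|$, because both terminals of each vertex of $X^*\cap X_0$ lie in $X$. It is a transversal: retain $\sigma$ on the surviving part of $X_0$, and use $p$ on $A\setminus T$ and $-p$ on $B\setminus T$.

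Apply Theorem 4.1 with $h=2k+2$. In each listed set, replace the terminals by all of $X_0$. We obtain sets $Z\supseteq X_0$ of size $O_\varepsilon(h)$. With probability at least $2^{-\varepsilon h}$, one of them contains a transversal of size at most $k$.

*Encoding.* For $v\in Z$, introduce variables $x_v,y_{v,1},y_{v,-1}$ and the clause $x_v\vee y_{v,1}\vee y_{v,-1}$. Add the clause $\neg y_{u,\sigma}\vee\neg y_{v,\sigma'}$ whenever there is a $u$-$v$ walk of sign $-\sigma\sigma'$ whose internal vertices avoid $Z$. Here $u=v$ is allowed. These walks are detected in polynomial time. Finally, express $\sum_vx_v\le k$ by a linear-size adding circuit, using $O(|Z|)$ further variables and clauses of width at most 3.

A transversal of size at most $k$ inside $Z$ gives a satisfying assignment. Conversely, every odd cycle meets $Z$ and splits into walks of the above kind. So in a satisfying assignment, the true variables $x_v$ form a transversal.

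The formula has at most $c'h$ variables, where $c'$ depends only on $\varepsilon$. By (a) with exponent $\varepsilon/c'$, it can be solved in time $O^*(2^{\varepsilon h})$. Repeating the whole procedure $O^*(2^{\varepsilon h})$ times makes the error small enough for all compression steps. The total time is $O^*(2^{3\varepsilon h})$, and $\varepsilon$ was arbitrary. ∎

### 5.2 An unconditional bound

**Theorem 5.2.** *Colored Path-Con can be solved deterministically in time $O^*(\gamma^{k/2}\,2^{O(k^{2/3}\log k)})$, and hence in time $O^*(1.5214^k)$.*

*Proof.* Let $K\ge2$ be the original budget, and put
$$\delta=\sqrt\gamma,\qquad D=\lceil K^{1/3}\rceil,\qquad q=\lceil K^{2/3}\rceil,\qquad q'=\lceil\log_\delta(2\cdot3^q)\rceil.$$
A call $(I,k)$ returns a minimum solution of $I$ if $\mathrm{opt}(I)\le k$, and otherwise reports failure. Calls with $\mathrm{lp}(I)>k$ are rejected immediately. A path $P$, possibly consisting of one color, is *heavy* if $\Delta(\{P\})\ge D$, and *light* otherwise. Apply the first applicable rule.

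**Rule 1.** If some color is heavy, then it is unpinned. Branch by deleting it, with budget $k-1$, or by pinning it in either way.

If Rule 1 does not apply, run Lemma 4.6.

**Rule 2.** In outcome (a), try all ways of deleting or pinning the unpinned colors of $S$. Let $S_0$ be the deleted set, and let $I_1,I_2$ be the resulting instances on $Y_1\cup(S\setminus S_0)$ and $Y_2\cup(S\setminus S_0)$.

These instances share only pinned colors, so their solutions combine independently. The same holds for relaxed solutions, giving
$$\mathrm{lp}(I)\le|S_0|+\mathrm{lp}(I_1)+\mathrm{lp}(I_2).\tag{2}$$
Solve $I_1$ with budget $k-|S_0|-\max\{q',\lceil\mathrm{lp}(I_2)\rceil\}$, and solve $I_2$ symmetrically. Both optima exceed $q'$, so no solution of total size at most $k$ is lost.

In outcome (b), split each of the $q$ paths by repeatedly removing its shortest heavy initial segment.

**Rule 3.** If this produces at least $k+1$ heavy segments, take $k+1$ of them. Every solution of size at most $k$ avoids one. Branch on the choice of that segment and its two pinnings.

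**Rule 4.** Otherwise, some path has at most $K/q$ heavy segments. Each such segment consists of a light or empty path followed by a single color, which is light because Rule 1 does not apply. The remainder of the path is light or empty. Thus the path is a union of at most $2K/q+1$ light paths. Lemma 4.5 gives
$$\mathrm{opt}(I)\le2\,\mathrm{lp}(I)+E,\qquad E=4D(2K/q+1)+2(q+q')=O(K^{2/3}).$$
Run the Vertex Cover algorithm for all budgets $k'\le\min\{k,\,2\,\mathrm{lp}(I)+E\}$. For these, $k'-\mathrm{lp}(I)\le(k+E)/2$. The rule therefore takes time $O^*(\delta^{k+E})$.

*Running time.* Let $g=k-\mathrm{lp}(I)\ge0$. By (1) and (2), $g$ never increases. Each pinning branch in Rules 1 and 3 decreases it by at least $D$.

Put $\mu=\max\{2K+2,\ 2\delta/(\delta-1)\}$, and give a call the potential $\delta^k\mu^{g/D}$. For Rules 1, 2 and 3, the ratio of the total potential of the children to that of the parent is at most, respectively,
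$$\frac1\delta+\frac2\mu,\qquad 2\cdot3^q\delta^{-q'},\qquad\frac{2(k+1)}\mu.$$
Each is at most 1. Hence the sum of $\delta^k$ over the leaves is at most $\delta^K\mu^{K/D}$.

The depth is at most $K+K/D$. Apart from Rule 4, each call takes time $O^*(2^{O(q)})$. The claimed bound follows, and $\sqrt{2.3146}<1.5214$. ∎

## 6 Extensions and Applications

### 6.1 The approximation threshold

**Theorem 6.1.** *For every fixed $\varepsilon>0$, weighted Colored Path-Con has a deterministic polynomial-time $(2+\varepsilon)$-approximation.*

Assume that $\varepsilon\le1$ is rational, and put $\beta=\varepsilon/2$. A *$\rho$-algorithm* takes a feasible pinned instance $I=(Y,\pi)$ and returns in polynomial time a transversal of $\Gamma[Y]$ of weight at most
$$\rho\,\mathrm{opt}(I)+\beta\bigl(\mathrm{opt}(I)-\mathrm{lp}(I)\bigr).$$
The output need not respect the pins. It suffices to construct a $(2+\varepsilon/2)$-algorithm.

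Fix an integer $R\ge1$, and put
$$\eta=\sum_{i=1}^{3R+4}\frac1i,\qquad\theta=\frac{\beta}{\beta+12\eta}.$$

**Lemma 6.2.** *There is a $\bigl(\rho_1+(\rho_1+3)/R\bigr)$-algorithm in each of the following cases:*

*(a) $\rho_1=2+12\eta$;*

*(b) $\rho_1=2\theta+(1-\theta)\rho$, where $\rho\ge2$ and a $\rho$-algorithm exists.*

*Proof.* Put $\rho'=\rho_1+(\rho_1+3)/R$, and fix an integer $U$. Consider $x\in[0,1]^Y$ that vanishes on the pinned colors and satisfies $wx(Y)\le U$, where $wx(S)=\sum_{c\in S}w(c)x_c$. We write $x(S)=\sum_{c\in S}x_c$. We shall find one of two things:

- a transversal of weight at most $\rho'U+\beta(U-\mathrm{lp}(I))$; or
- an inequality, violated by $x$, that holds for the incidence vector of every solution.

The inequalities have polynomial encoding length, independent of $x$. Run the ellipsoid method [18] with this procedure as its oracle. If $U\ge\mathrm{opt}(I)$, it cannot certify emptiness, so it finds the transversal in polynomial time. Binary search then gives success for some $U\le\mathrm{opt}(I)$, which proves the lemma.

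*Cutting into bands.* Let $L=\{c:x_c>2/3\}$. In each component of $\Gamma[Y\setminus L]$, choose a root minimizing $d_s$. Let $d(c)$ be the minimum $x$-weight of a path in that component from the root to $c$, counting both ends. Associate with $c$ the interval $[d(c)-x_c,\,d(c)]$. Adjacent colors have intersecting intervals.

Choose a translate of $R\mathbb Z$ that avoids all interval endpoints. Let $S$ be the set of colors whose intervals contain one of its points. For a random translate, $c\in S$ with probability $x_c/R$. Trying the polynomially many distinct translates therefore gives $w(S)\le U/R$. Neither $L$ nor $S$ contains a pinned color.

A *band* $B$ consists of the colors of one component whose intervals meet a given gap between consecutive points of the translate. Its *core* is $B\setminus S$. We use only bands with nonempty cores.

The cores partition $Y\setminus(L\cup S)$ and are pairwise nonadjacent. Every neighbor of a core outside $L$ lies in its band. A color of $S$ lies in at most two bands. Let $I_B$ be the restriction of $I$ to $B$, and put $v_B=wx(B)$ and $\ell_B=\mathrm{lp}(I_B)$. By restriction of relaxed solutions and (1),
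$$\sum_Bv_B\le U-wx(L)+w(S),\qquad\sum_B\ell_B\ge\mathrm{lp}(I)-w(L)-w(S).\tag{3}$$

*Solving one band.* Take a shortest path from the root to a color of the core that minimizes $d_t$. By Lemma 2.1(b), every odd cycle in the core touches this path.

The intervals along the path are consecutive. Its colors in $B$ therefore form a final subpath of $x$-weight at most $R+1$, and every odd cycle in the core touches this subpath. Split it greedily into paths $P_1,\dots,P_q$, each of $x$-weight at most $2/3$. Any two consecutive paths have total weight exceeding $2/3$, so $q\le3R+4$.

For $J\subseteq\{1,\dots,q\}$, let $\Delta(J)$ refer to pinning the corresponding paths in $I_B$. If $\Delta(\{j\})=\infty$, then every solution meets $P_j$, and we return the violated inequality $x(P_j)\ge1$.

Otherwise, run the greedy set cover algorithm on $\{1,\dots,q\}$ with costs $\Delta(J)$. Its standard dual-fitting analysis [19] gives a cover $J_1,\dots,J_r$ and numbers $\lambda_j\ge0$ with sum $\Lambda$ such that
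$$\sum_i\Delta(J_i)\le\eta\Lambda,\qquad\sum_{j\in J}\lambda_j\le\Delta(J)\quad\text{for all }J.$$
Lemma 4.5 now gives a transversal of the core of weight
$$c_0\le2\ell_B+4\eta\Lambda.$$
In case (b), also run the $\rho$-algorithm on every feasible pinning of every subset of the paths. Let $c_1$ be the smallest weight obtained.

Let $X$ be any solution of $I$, and let $J$ index the paths that it avoids. Then $X\cap B$ is a solution for one of the pinnings of $J$. The relaxed value of that instance is at least
$$\ell_B+\Delta(J)\ge\ell_B+\sum_j\lambda_j(1-|X\cap P_j|).$$
Consequently, every solution satisfies the following inequalities, the second in case (b):
$$wx(B)\ge\ell_B+\sum_j\lambda_j(1-x(P_j)),$$
$$(\rho+\beta)\,wx(B)\ge c_1+\beta\Bigl(\ell_B+\sum_j\lambda_j(1-x(P_j))\Bigr).$$
If our vector violates one, return it. Otherwise, since $x(P_j)\le2/3$,
$$v_B\ge\ell_B+\Lambda/3,\qquad c_1\le\rho v_B+\beta(v_B-\ell_B)-\beta\Lambda/3.$$

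In case (a), this gives $c_0\le(2+12\eta)v_B$. In case (b), the terms involving $\Lambda$ cancel in the bound on $\theta c_0+(1-\theta)c_1$, because $4\eta\theta=(1-\theta)\beta/3$. In either case we have a transversal of the core of weight at most
$$\rho_1v_B+\beta(v_B-\ell_B).$$

*Combining the bands.* Output these transversals together with $L$ and $S$. By (3), the total weight is at most
$$\rho_1U+\beta(U-\mathrm{lp}(I))+\bigl[(1+\beta)w(L)-(\rho_1+\beta)wx(L)\bigr]+(1+\rho_1+2\beta)w(S).$$
The bracket is nonpositive, since $w(L)\le\frac32wx(L)$, $\beta\le1$ and $\rho_1\ge2$. The last term is at most $(\rho_1+3)U/R$. ∎

*Proof of Theorem 6.1.* Since $\eta=O(\log R)$, we can choose $R\ge22/(\varepsilon\theta)$. Start with Lemma 6.2(a), and apply Lemma 6.2(b) repeatedly. While $u=\rho-2$ is at least $\varepsilon/2$, one application replaces it by at most
$$(1-\theta)u+\frac{u+5}{R}\le(1-\theta/2)u.$$
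After a number of applications depending only on $\varepsilon$, we have $u\le\varepsilon/2$. Run the resulting algorithm on $\Gamma$ with no pins, and use Lemma 2.1(a) to recover the path. ∎

### 6.2 Applications

As in [1], assume that the arrangement of the obstacles can be computed in polynomial time. Its dual is then an equivalent instance of Colored Path-Con.

**Corollary 6.3.** *Connected Obstacle Removal can be solved in time $O^*(1.5214^k)$ and approximated within $2+\varepsilon$ in polynomial time, for obstacles of arbitrary shape. If statement (a) of Theorem 5.1 holds, it also has a randomized $O^*(2^{\varepsilon k})$ algorithm for every $\varepsilon>0$.*

The algorithm in Theorem 5.1 did not use planarity. Giving every edge the sign $-1$ yields one more consequence.

**Corollary 6.4.** *If statement (a) of Theorem 5.1 holds, then Odd Cycle Transversal on general graphs has a randomized $O^*(2^{\varepsilon k})$ algorithm for every $\varepsilon>0$.*
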